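\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarksdepth=2]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\fourier}{\mathcal{F}}
\newcommand{\domain}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of $\psi(-\Delta)$ in an interval]{Sharp eigenvalue asymptotics for Bernstein functions of the Laplace operator in an interval}
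\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
We prove a three-term asymptotic formula for the eigenvalues of $\psi(-\Delta)$ in $(-a,a)$, with zero exterior condition, for an arbitrary non-constant Bernstein function $\psi$. In particular, the two-term law $\lambda_n \approx \psi(\mu_n^2)$ of Kaleta, Kwa\'snicki and Ma{\l}ecki holds with the optimal error $O(n^{-2})$, with no growth condition and with no need for $\psi$ to be complete. This settles their conjectures on the range of validity of that law. For unbounded $\psi$ whose derivative decays at most polynomially we also find an exact equation satisfied by the large eigenvalues. For the fractional Laplace operator it yields an asymptotic expansion to all orders.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Kaleta, Kwa\'snicki and Ma{\l}ecki~\cite{kkm16} proved a two-term asymptotic formula, with error $O(\tfrac1n)$, for the eigenvalues of $\psi(-\Delta)$ in an interval. They assumed that $\psi$ is a complete Bernstein function and that $z\psi'(z) \to \infty$ as $z \to \infty$. They conjectured that the growth condition is superfluous, and they expected that under this condition the formula extends to all Bernstein functions. Their numerical experiments also indicated that for the fractional Laplace operator the error is $O(n^{-2})$, which was recently confirmed by Zhang~\cite{z26}. In this article we remove both assumptions at once, show that the error is always $O(n^{-2})$, and identify its leading part.

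Throughout, $\psi$ is a Bernstein function which is not identically zero, normalised by $\psi(0) = 0$ (adding a constant to $\psi$ only shifts the spectrum). Thus
\begin{equation}\label{eq:bf}
 \psi(z) = c z + \int_{(0,\infty)} (1 - e^{-t z}) M(dt) ,
\end{equation}
where $c \ge 0$ and $M$ is a measure with $\int \min(1,t) M(dt) < \infty$. The jump kernel of $\psi(-\Delta)$ is
\[
 \nu(x) = \int_{(0,\infty)} (4 \pi t)^{-1/2} e^{-x^2/(4t)} M(dt) , \qquad x \ne 0 .
\]
We write $\lambda_1 \le \lambda_2 \le \ldots$ for the eigenvalues of $\psi(-\Delta)$ in $D = (-a,a)$ with zero exterior condition. As in~\cite{kkm16}, we put
\begin{equation}\label{eq:thet}
 \thet_\mu = \frac{1}{\pi} \int_0^\infty \frac{\mu}{r^2 - \mu^2} \log \frac{\psi'(\mu^2)(\mu^2 - r^2)}{\psi(\mu^2) - \psi(r^2)} \, dr ,
\end{equation}
and we let $\mu_n$ be any solution in $[1,\infty)$ of
\begin{equation}\label{eq:mun}
 a \mu_n + \thet_{\mu_n} = \tfrac{n \pi}{2} .
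\end{equation}
Since $\thet_\mu$ is continuous and nonnegative (Lemma~\ref{lem:phase}), a solution exists for all large $n$. Our main result reads as follows.

\begin{theorem}\label{th:main}
For every Bernstein function $\psi$ as above, as $n \to \infty$,
\begin{equation}\label{eq:main}
 \lambda_n = \psi(\mu_n^2) + (-1)^n \, \frac{2 \nu(2a)}{a} \, \frac{\psi'(\mu_n^2)}{\psi(\mu_n^2)} + o(n^{-2}) ,
\end{equation}
and in particular $\lambda_n = \psi(\mu_n^2) + O(n^{-2})$.
\end{theorem}

If $\psi$ grows slowly, then the gaps between the eigenvalues are small, and one wants an error term which reflects this. We obtain one whenever
\begin{equation}\label{eq:poly}
 \liminf_{z \to \infty} z^K \psi'(z) > 0 \qquad \text{for some } K > 0 .
\end{equation}
This condition holds for \emph{every} complete Bernstein function (with $K = 2$), and for every Bernstein function such that $z \psi'(z) \to \infty$.

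\begin{theorem}\label{th:relative}
Assume~\eqref{eq:poly}. Then for large $n$ the solution $\mu_n$ is unique, $\lambda_n$ is simple, and $\lambda_n = \psi(\mu_n^2) + O(\psi'(\mu_n^2) / \psi(\mu_n^2))$. If in addition $\psi$ is unbounded, then
\begin{equation}\label{eq:relative}
 \lambda_n = \psi(\mu_n^2) + \Bigl( (-1)^n \, \frac{2 \nu(2a)}{a} + o(1) \Bigr) \frac{\psi'(\mu_n^2)}{\psi(\mu_n^2)} \, .
\end{equation}
\end{theorem}

Formula~\eqref{eq:relative} is the first approximation to an exact equation for $\lambda_n$, given in Proposition~\ref{prop:exact}. For the fractional Laplace operator we expand this equation to all orders. Let $\Lambda_\alpha = \{ j \alpha + k : j, k = 0, 1, 2, \ldots \}$.

\begin{theorem}\label{th:frac}
Let $\psi(z) = z^{\alpha/2}$ with $0 < \alpha < 2$, so that $\mu_n = \frac{n\pi}{2a} - \frac{(2-\alpha)\pi}{8a}$. There are polynomials $P_\beta^+$, $P_\beta^-$ \textup{(}$\beta \in \Lambda_\alpha$\textup{)}, depending on $\alpha$ and $a$, such that for every $N > 0$,
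\[
 \lambda_n = \mu_n^\alpha + \sum_{\beta \in \Lambda_\alpha, \, \beta \le N} \frac{P_\beta^\pm(\log \mu_n)}{\mu_n^{2+\beta}} + O(n^{-2-N}) ,
\]
where $\pm$ is the sign of $(-1)^n$. If $\alpha$ is irrational, then all $P_\beta^\pm$ are constant.
\end{theorem}

\begin{example}
For $\psi(z) = \log(1+z)$, which is not covered by~\cite{kkm16}, we have $\nu(x) = e^{-|x|}/|x|$, and so
\[
 \lambda_n = \log(1 + \mu_n^2) + \bigl((-1)^n + o(1)\bigr) \frac{2 e^{-2a}}{\pi^2 n^2 \log n} \, .
\]
For the Klein--Gordon square root operator, $\psi(z) = \sqrt{1+z} - 1$, we have $\nu(x) = K_1(|x|)/(\pi |x|)$, where $K_1$ is the modified Bessel function. Hence
\[
 \lambda_n = \sqrt{1 + \mu_n^2} - 1 + \bigl((-1)^n + o(1)\bigr) \frac{2 K_1(2a)}{\pi^3 n^2} \, .
\]
\end{example}

\begin{example}
For $\psi(z) = \sqrt{z}$ and $a = 1$, with $\mu_n = \frac{n\pi}{2} - \frac{\pi}{8}$ and with Euler's constant $\gamma$, we have (see Example~\ref{ex:cauchy})
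\begin{equation}\label{eq:cauchy}
 \lambda_n = \mu_n + \frac{(-1)^n}{4 \pi \mu_n^2} - (-1)^n \frac{\log(2\mu_n) + \gamma - \frac12}{2 \pi^2 \mu_n^3} - \frac{1}{24 \pi^2 \mu_n^3} + O\Bigl(\frac{\log^2 n}{n^4}\Bigr) .
\end{equation}
\end{example}

\begin{remark}
By~\eqref{eq:main}, the error $O(n^{-2})$ cannot be improved for any nonlinear $\psi$ with $\liminf_{z \to \infty} z \psi'(z)/\psi(z) > 0$. Formula~\eqref{eq:relative} may fail for bounded $\psi$: if $\psi(z) = z/(1+z)$, then $\nu(2a) > 0$, but Lemma~\ref{lem:compare} with $U(\xi) = 1 + \xi^2$ shows that $\lambda_n = \psi(\mu_n^2)$ exactly.
\end{remark}

\begin{remark}
For complete Bernstein functions $\thet_\mu < \frac{\pi}{2}$. In general $\thet_\mu$ is unbounded: if $\psi(z) = 1 - e^{-z}$, then $\thet_\mu \sim \mu^2/\pi$, and $\mu_n$ is of order $\sqrt{n}$. Theorem~\ref{th:main} covers such functions, as well as those which alternate between rapid growth and long, nearly constant stretches.
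\end{remark}

Let us compare these results with earlier work. The one-term Weyl law goes back to Blumenthal and Getoor~\cite{bg59}, and two-sided estimates of $\lambda_n$ are due to Chen and Song~\cite{cs05}. The two-term law with error $O(\frac1n)$ was obtained for $\sqrt{z}$ in~\cite{kkms10}, for $z^{\alpha/2}$ in~\cite{k12}, for $\sqrt{1+z} - 1$ in~\cite{kkm13}, and in the generality described above in~\cite{kkm16}. Kwa\'snicki and Wszo{\l}a~\cite{kw26} proved that for all complete Bernstein functions $\lambda_n$ lies between $\psi((\frac{(n-1)\pi}{2a})^2)$ and $\psi((\frac{n\pi}{2a})^2)$. This does not detect $\thet_\mu$, but it does give the error $O(\frac1n)$ when $z \psi'(z)$ is bounded. They also proved that all eigenvalues are simple unless $\psi$ is meromorphic in the punctured plane.

The closest result is that of Zhang~\cite[Theorem~1.1]{z26}. For $\psi(z) = z^{\alpha/2}$ he proved~\eqref{eq:main} and found one further term, of order $n^{-2-\alpha}$, $n^{-3} \log n$ or $n^{-3}$ when $\alpha < 1$, $\alpha = 1$ or $\alpha > 1$, respectively. Theorems~\ref{th:main} and~\ref{th:relative} extend his formula for the term of order $n^{-2}$ to general $\psi$, and Theorem~\ref{th:frac} continues his expansion indefinitely. The terms of~\eqref{eq:cauchy} down to order $n^{-3} \log n$ are his.

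The proofs in~\cite{kkm13,kkm16,kkms10,k12,z26} glue together the eigenfunctions in two half-lines, which are known from~\cite{k11,kmr13} for complete Bernstein functions. We proceed differently. Write
\[
 \psi(\xi^2) - \psi(\mu^2) = \frac{\psi(\mu^2)}{\mu^2} \, \frac{\xi^2 - \mu^2}{W_\mu(\xi)} \, .
\]
If the positive weight $W_\mu$ is an entire function of small exponential type, then a quadrature formula of de~Branges counts the eigenvalues below $\psi(\mu^2)$ exactly, and the count is governed by $a \mu + \thet_\mu$. In general we squeeze $W_\mu$ between two such entire weights (Lemma~\ref{lem:onesided}). This locates $\lambda_n$, with the correct index, however small the spectral gaps are. It also loses very little when $\psi$ is nearly constant near $\mu^2$. In the remaining case the interaction of the two endpoints is described by a Hankel operator of small norm, which leads to the exact equation and to the third term.

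Several ingredients are borrowed. The weight $W_\mu$ and its Wiener--Hopf factorisation are central in~\cite{k11,kmr13}. Division of the symbol by its zeros, followed by a phase equation, is a standard approach to Toeplitz matrices; see~\cite{bbgm15,dik12,w26}. Our entire weights are continuous analogues of the Bernstein--Szeg\H{o} weights~\cite{s75}. One-sided approximation by functions of exponential type goes back to Beurling and Selberg, and it was combined with de~Branges spaces by Holt and Vaaler~\cite{hv96}. The reduction of a convolution equation in an interval to a half-line equation with a small kernel is classical; see~\cite{ck18,u71} for applications to eigenvalues.

Section~\ref{sec:pre} collects background material and estimates of $W_\mu$ and $\thet_\mu$. In Section~\ref{sec:proofs} we treat entire weights (Section~\ref{sec:entire}), one-sided approximation (Section~\ref{sec:onesided}) and the exact equation (Sections~\ref{sec:hankel} and~\ref{sec:exact}). The theorems are then proved in Sections~\ref{sec:end} and~\ref{sec:frac}. One computation is deferred to the Appendix.

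\section{Preliminaries}\label{sec:pre}

We use the Fourier transform $\fourier f(\xi) = \int e^{-i x \xi} f(x) dx$, and we write $\Psi(\xi) = \psi(\xi^2)$ and $\jb{\xi} = 2 + |\xi|$. Integrals without limits are over $\R$. Constants $C$ may depend on $a$, $\psi$, fixed exponents such as $B$, $K$, $N$, and orders of derivatives. They never depend on $n$, $\mu$, $R$, $\xi$ or $x$.

\subsection{Bernstein functions}

The following facts are immediate from~\eqref{eq:bf}; see~\cite{ssv}. The function $\psi$ is strictly increasing and concave. Hence $z \psi'(z) \le \psi(z)$, and $\psi(z) \le \psi(1) z$ for $z \ge 1$. The derivative $\psi'$ is a Laplace transform of a positive measure, so $\log \psi'$ is convex. In the half-plane $\real z > 0$ the function $\psi$ is holomorphic and $|\psi(z)| \le C (1 + |z|)$. Finally, $\Psi(\xi) = c \xi^2 + \int (1 - \cos x\xi) \nu(x) dx$, and therefore
\begin{equation}\label{eq:nu}
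 \fourier^{-1} \Psi = -\nu \qquad \text{in } \R \setminus \{0\}
\end{equation}
in the sense of distributions.

A Bernstein function is complete if $M$ has a completely monotone density. In this case $\psi'(z) = c + \int_{(0,\infty)} (z+s)^{-2} m(ds)$ for a positive measure $m$. Thus $\psi'(z) \ge \psi'(1) z^{-2}$ for $z \ge 1$, and~\eqref{eq:poly} holds.

\subsection{Hardy spaces and entire functions}

Let $H^p$ be the Hardy spaces and $N^+$ the Smirnov class of the upper half-plane. We identify their elements with boundary values; see~\cite[Chapter~II]{g81}. The class $N^+$ is an algebra which contains $H^p$, polynomials, outer functions and their reciprocals, and $N^+ \cap L^p(\R) = H^p$. A function $F$ in $L^2(\R)$ or $L^\infty(\R)$ belongs to $H^2$ or $H^\infty$, respectively, if and only if $\fourier^{-1} F = 0$ in $(0,\infty)$. Functions in $H^1$ have integral zero. We use the Paley--Wiener theorem in the following form.

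\begin{itemize}
\item[(PW)] Suppose that $\jb{\xi}^{-N} Y(\xi)$ is in $L^2(\R)$ for some $N$. Then $Y$ agrees almost everywhere with an entire function of exponential type at most $a$ if and only if $e^{i a \xi} Y$ and $e^{i a \xi} \overline{Y}$ belong to $N^+$.
\end{itemize}

For an even function $g$ and $\xi \ne 0$ put
\[
 \Theta g(\xi) = \frac{1}{\pi} \int_0^\infty \frac{\xi}{r^2 - \xi^2} \, (g(r) - g(\xi)) \, dr .
\]
This is an odd function of $\xi$. Suppose that $U$ is even, continuous and polynomially bounded on $\R$, smooth in $\R \setminus \{0\}$, and $\inf U > 0$. Then
\begin{equation}\label{eq:outer}
 \Omega_U(z) = \exp \Bigl( \frac{1}{\pi i} \int_0^\infty \frac{z \log U(r)}{r^2 - z^2} \, dr \Bigr) , \qquad \imag z > 0 ,
\end{equation}
is an outer function. It extends continuously to $\R \setminus \{0\}$, and to all of $\R$ if $U$ is smooth, with boundary values $\Omega_U = \sqrt{U} \, e^{-i \Theta \log U}$.

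We also use the following theorem. Write $G^\#(z) = \overline{G(\bar z)}$. Let $E$ be an entire function with no real zeros such that $|E^\#| < |E|$ in the upper half-plane, and write $E = |E| e^{-i\Phi}$ on $\R$, with $\Phi$ continuous. Let $\mathcal{H}(E)$ be the space of entire functions $G$ such that $G/E$ and $G^\#/E$ are in $H^2$.

\begin{theorem}[{de~Branges~\cite[Theorem~22]{db68}}]\label{th:db}
If $\beta \in \R$ and $e^{i\beta} E - e^{-i\beta} E^\# \notin \mathcal{H}(E)$, then for all $G \in \mathcal{H}(E)$,
\[
 \int \frac{|G(\xi)|^2}{|E(\xi)|^2} \, d\xi = \sum_{t \, : \, \Phi(t) \in \beta + \pi \Z} \frac{\pi |G(t)|^2}{\Phi'(t) |E(t)|^2} \, .
\]
\end{theorem}

\subsection{The operator $\psi(-\Delta)$ in an interval}

The operator is associated to the form $\form(f,f) = \frac{1}{2\pi} \int \Psi |\fourier f|^2$ on the closure of $C_c^\infty(D)$ in the form norm. By dilation and mollification, this closure consists of all $f \in L^2(\R)$ which vanish outside $D$ and satisfy $\form(f,f) < \infty$; see~\cite[Section~2.2]{kkm16}. Its image under $\fourier$ is therefore the space $\domain$ of entire functions $F$ of exponential type at most $a$ with $\int (1 + \Psi) |F|^2 < \infty$.

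If $\psi$ is unbounded, then the form domain embeds compactly in $L^2(D)$. If $\psi$ is bounded, then the operator is $\psi(\infty)$ minus a compact, positive definite operator, because $\psi(\infty) - \Psi$ is positive and vanishes at infinity. In both cases there is an orthonormal basis of eigenfunctions $\ph_n$, each even or odd. The eigenvalues satisfy $0 < \lambda_n < \psi(\infty)$ and obey the min--max principle. We define $\sigma_n > 0$ by
\[
 \lambda_n = \psi(\sigma_n^2) .
\]
The upper bound in the next lemma is well known~\cite{cs05}.

\begin{lemma}\label{lem:rough}
Let $b = \frac{1}{8a}$. For large $n$ we have $\Psi(b n) - C n^2 e^{-n} \le \lambda_n \le \Psi(\frac{n\pi}{2a})$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\form(f,f) \le \psi(\|f'\|_2^2)$ if $f \in H_0^1(D)$ and $\|f\|_2 = 1$. The upper bound follows by testing with the first $n$ Dirichlet eigenfunctions of $-\Delta$.

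For the lower bound, choose $f$ in the span of $\ph_1, \ldots, \ph_n$ with $\|f\|_2 = 1$, orthogonal to all polynomials of degree at most $n - 2$. By Taylor's formula, for $|\xi| \le b n$,
\[
 |\fourier f(\xi)| \le \sqrt{2a} \, \frac{(n/8)^{n-1}}{(n-1)!} \le 8 \sqrt{2a} \, (e/8)^n .
\]
Since $(e/8)^2 < 1/e$, we get $\frac{1}{2\pi} \int_{-bn}^{bn} |\fourier f|^2 \le e^{-n}$ for large $n$. Thus $\lambda_n \ge \form(f,f) \ge (1 - e^{-n}) \Psi(bn)$.
\end{proof}

\subsection{Estimates of $W_\mu$}

By~\eqref{eq:bf}, the divided difference
\[
 k(z,w) = \frac{\psi(z) - \psi(w)}{z - w} = c + \int_{(0,\infty)} \int_0^t e^{-s z - (t-s) w} \, ds \, M(dt)
\]
is the Laplace transform of a positive measure on $[0,\infty)^2$. In particular, $\log k$ is convex. For $\mu > 0$ we define
\begin{equation}\label{eq:w}
 W_\mu(\xi) = \frac{k(0,\mu^2)}{k(\xi^2,\mu^2)} = \frac{1 - \xi^2/\mu^2}{1 - \Psi(\xi)/\Psi(\mu)} \, , \qquad L_\mu(\xi) = 1 + \log W_\mu(\xi) .
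\end{equation}
The function $W_\mu$ is even, continuous and nondecreasing on $[0,\infty)$, and $W_\mu(0) = 1$. For fixed $\mu$, the functions $(1 + \xi^2)/W_\mu(\xi)$ and $1 + \Psi(\xi)$ are comparable on $\R$. We also put
\[
 \omega_\mu = \mu^2 \psi'(\mu^2) , \qquad \ell_\mu = L_\mu(\mu) = 1 + \log (\Psi(\mu)/\omega_\mu) .
\]

\begin{lemma}\label{lem:w}
Let $\xi, \mu > 0$ and $L = L_\mu(\xi)$.
\begin{enumerate}
\item[(a)] $W_\mu(\xi) \le W_\mu(\mu)^2 \max(1, \xi^2/\mu^2)$.
\item[(b)] $W_\mu$ is holomorphic in the disc $|z - \xi| \le \xi/(20 L)$, and $|W_\mu(z)| \le 2 W_\mu(\xi)$ there.
\item[(c)] If $i + j \ge 1$, then $|(\xi \partial_\xi)^i (\mu \partial_\mu)^j \log k(\xi^2, \mu^2)| \le C L^{i+j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\log W_\mu$ is a concave function of $\xi^2$ which vanishes at $0$, we have $W_\mu(\sqrt{2} \mu) \le W_\mu(\mu)^2$. Furthermore, $(\xi^2/\mu^2 - 1)/W_\mu(\xi) = \Psi(\xi)/\Psi(\mu) - 1$ is increasing, so it is at least $1/W_\mu(\sqrt{2}\mu)$ for $\xi \ge \sqrt{2}\mu$. This proves~(a).

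Let $|z - \xi| \le \xi/(20L)$, $|w - \mu| \le \mu/(20L)$ and $\tau = 3/(20L)$. Then $|z^2 - \xi^2| \le \tau \xi^2$ and $|w^2 - \mu^2| \le \tau \mu^2$. Put $k_0 = k(\xi^2,\mu^2)$. The inequality $|e^\zeta - 1| \le e^{|\zeta|} - 1$, applied under the Laplace integral, gives
\[
 |k(z^2,w^2) - k_0| \le k((1-\tau)\xi^2, (1-\tau)\mu^2) - k_0 .
\]
We have $k(\frac12 \xi^2, \frac12 \mu^2) \le k(0, \frac12 \mu^2) \le 2 k(0,\mu^2) \le e^L k_0$. By convexity of $\log k$,
\[
 k((1-\tau)\xi^2, (1-\tau)\mu^2) \le k_0^{1 - 2\tau} (e^L k_0)^{2\tau} = e^{3/10} k_0 < \tfrac32 k_0 .
\]
Hence $|k(z^2,w^2)/k_0 - 1| \le \frac12$. This gives~(b), and~(c) follows by Cauchy's estimates.
\end{proof}

We will often assume that, for a fixed $B \ge 1$,
\begin{equation}\label{eq:tame}
 W_\mu(\xi) \le \jb{\xi}^B \qquad \text{for all } \xi \in \R .
\end{equation}

\begin{lemma}\label{lem:growth}
For $\mu \ge 2$ and $\xi \in \R$ we have $W_\mu(\xi) \le C \jb{\xi}^6 \max(1, \omega_\mu^{-2})$. If~\eqref{eq:poly} holds, then there is $B$ such that~\eqref{eq:tame} holds for all $\mu \ge 2$.
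\end{lemma}

\begin{proof}
By monotonicity we may assume that $\xi \ge 1$. We claim that
\begin{equation}\label{eq:growth}
 W_\mu(\xi) \le C \xi^6 \max(1, \omega_r^{-2}) \qquad \text{whenever } \min(2\xi, \mu) \le r \le \mu .
\end{equation}
If $\xi \le \frac{\mu}{2}$, then by concavity $\Psi(\mu) - \Psi(\xi) \ge (r^2 - \xi^2) \psi'(r^2) \ge \frac34 \omega_r$, and so
\[
 W_\mu(\xi) \le 1 + \frac{\Psi(\xi)}{\Psi(\mu) - \Psi(\xi)} \le 1 + \frac{C \xi^2}{\omega_r} \, .
\]
If $\xi > \frac{\mu}{2}$, then $r = \mu$ and $W_\mu(\mu) = \Psi(\mu)/\omega_\mu \le C \xi^2/\omega_\mu$, and we apply Lemma~\ref{lem:w}(a). This proves~\eqref{eq:growth}. The two statements follow by taking $r = \mu$ and $r = \min(2\xi,\mu)$, respectively. In the latter case the constant is absorbed by increasing $B$, since $\jb{\xi} \ge 2$.
\end{proof}

\subsection{Estimates of $\thet_\mu$}

Let $\theta_\mu = \Theta \log W_\mu$. Then~\eqref{eq:thet} says that $\thet_\mu = \theta_\mu(\mu)$.

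\begin{lemma}\label{lem:phase}
\begin{enumerate}
\item[(a)] $\thet_\mu$ is continuously differentiable, $0 \le \thet_\mu \le C \ell_\mu$ and $|\frac{d}{d\mu} \thet_\mu| \le C \ell_\mu^2/\mu$.
\item[(b)] If~\eqref{eq:tame} holds, then $|(\xi \partial_\xi)^j \theta_\mu(\xi)| \le C \jb{\xi}$ for $\xi \ne 0$ and $j \ge 0$.
\item[(c)] If $\psi$ is unbounded and $\mu \to \infty$ through values which satisfy~\eqref{eq:tame}, then $W_\mu(\xi) \to 1$ and $\theta_\mu(\xi) \to 0$ for every $\xi \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I[f] = \frac1\pi \int_0^\infty (f(s) - f(1))/(s^2 - 1) \, ds$. Using the mean value theorem on $[\frac12, 2]$, we see that
\begin{equation}\label{eq:i}
 |f(s)| + |s f'(s)| \le A (1 + \log^+ s)^m \text{ for all } s > 0 \quad \Longrightarrow \quad |I[f]| \le C A ,
\end{equation}
with $C$ depending on $m$ only, and with an integrable majorant of the integrand. This majorant justifies the limits and differentiations below.

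We have $\thet_\mu = I[f]$ with $f(s) = \log W_\mu(\mu s)$. Since $f$ is nondecreasing, $\thet_\mu \ge 0$. By Lemma~\ref{lem:w}(a), $L_\mu(\mu s) \le 2 \ell_\mu + 2 \log^+ s$, so Lemma~\ref{lem:w}(c) and~\eqref{eq:i} give $\thet_\mu \le C \ell_\mu$. Next, $\mu \frac{d}{d\mu} \thet_\mu = I[f_1]$, where $f_1(s)$ is the value of $-(\xi \partial_\xi + \mu \partial_\mu) \log k(\xi^2,\mu^2)$ at $\xi = \mu s$. By Lemma~\ref{lem:w}(c), \eqref{eq:i} applies to $f_1$ with $m = 2$ and $A = C \ell_\mu^2$. This proves~(a).

For $\xi > 0$ we have $(\xi \partial_\xi)^j \theta_\mu(\xi) = I[g_j(\xi \, \cdot)]$, where $g_j(r) = (r \partial_r)^j \log W_\mu(r)$. Under~\eqref{eq:tame}, $L_\mu(\xi s) \le C (1 + \log^+ s) \log \jb{\xi}$, so~\eqref{eq:i} applies with $m = j + 1$ and $A = C \log^{j+1} \jb{\xi}$. This proves~(b). Finally, (c) follows from~\eqref{eq:w} by dominated convergence.
\end{proof}

\subsection{Approximation by entire functions}

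We fix an even function $\chi \in C_c^\infty((-2,2))$ with $0 \le \chi \le 1$ and $\chi = 1$ on $[-1,1]$. We also fix a real, even Schwartz function $\kappa$ such that $\fourier \kappa = 1$ near $0$ and $\fourier \kappa = 0$ outside $[-\frac{a}{2}, \frac{a}{2}]$. If $g$ is polynomially bounded, then $\kappa * g$ is entire of exponential type at most $\frac{a}{2}$. Put
\[
 T g = \kappa * g - g .
\]
The operator $T$ commutes with differentiation and annihilates polynomials.

\begin{lemma}\label{lem:smooth}
Let $R \ge 1$, $j \ge 1$ and $N \ge 0$. If $g \in C^j(\R)$ and $|g^{(j)}(\xi)| \le A (R + |\xi|)^{-N}$ on $\R$, then $|T g(\xi)| \le C A (R + |\xi|)^{-N}$ on $\R$.
\end{lemma}

\begin{proof}
Subtract from $g$ its Taylor polynomial of degree $j - 1$ at $\xi$. Since $R + |\xi| \le (R + |\xi - t|)(1 + |t|)$, the remainder at $\xi - y$ is at most $A |y|^j (1 + |y|)^N (R + |\xi|)^{-N}$. It remains to integrate against $|\kappa(y)| dy$.
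\end{proof}

\section{Proofs}\label{sec:proofs}

The quantity to be estimated is the defect in~\eqref{eq:mun} of the true frequency $\sigma_n$,
\[
 d_n = a \sigma_n + \thet_{\sigma_n} - \tfrac{n\pi}{2} .
\]
When $\mu$ is clear from the context, we write $W = W_\mu$ and $\lambda = \Psi(\mu)$. For $F \in \domain$ and a weight $U$ comparable with $W$, we put
\[
 Q_U(F) = \int (\xi^2 - \mu^2) \frac{|F(\xi)|^2}{U(\xi)} \, d\xi , \qquad \text{so that} \qquad Q_W(F) = \frac{\mu^2}{\lambda} \int (\Psi - \lambda) |F|^2 .
\]

\subsection{Entire weights}\label{sec:entire}

We call $U$ an \emph{entire weight} (for a given $\mu$) if it is an even entire function of exponential type at most $a$, which is positive and comparable with $W_\mu$ on $\R$. The constants of comparison are irrelevant.

\begin{lemma}\label{lem:compare}
Let $\mu = \sigma_n$, let $U$ be an entire weight, and let $\Phi(\xi) = a \xi + \Theta \log U(\xi)$.
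\begin{enumerate}
\item[(a)] If $(\mu^2 - \xi^2)(U - W) \ge 0$ on $\R$, then $\Phi(\mu) \le \frac{n\pi}{2}$.
\item[(b)] If $(\mu^2 - \xi^2)(U - W) \le 0$ on $\R$, then $\Phi(\mu) \ge \frac{n\pi}{2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega = \Omega_U$, and extend it to the lower half-plane by $\Omega = U/\Omega^\#$. The boundary values match, so $\Omega$ is entire. Put $E(z) = e^{-iaz} \Omega(z)$. Then $E = \sqrt{U} e^{-i\Phi}$ on $\R$, and
\[
 E^\#/E = e^{iaz} \cdot e^{iaz} U / \Omega^2 .
\]
By (PW), the function $e^{iaz} U/\Omega^2$ is in $N^+$. It is unimodular on $\R$, hence inner. Therefore $|E^\#/E| \le e^{-a \imag z}$ in the upper half-plane, and $\Phi' \ge \frac{a}{2}$ on $\R$. For every real $\beta$, the function $e^{i\beta} - e^{-i\beta} E^\#/E$ has a nonzero limit at $i\infty$, so it is not in $H^2$. Thus Theorem~\ref{th:db} applies for every $\beta$. Define $t_j$ by $\Phi(t_j) = \frac{j\pi}{2}$ for $j \in \Z$. Then $t_{-j} = -t_j$.

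Let $F \in \domain$. Then $\int (1 + \xi^2) |F|^2/U < \infty$, and $F/E = e^{iaz} F/\Omega$ is in $N^+$. The same is true for $F^\#$, so $F$ and $z F$ belong to $\mathcal{H}(E)$. For $j \ge 1$ let $e_j(F)$ be the value at $t_j$ of the even part of $F$ if $j$ is odd, and of the odd part of $F$ if $j$ is even. Apply Theorem~\ref{th:db} with $\beta = \frac{\pi}{2}$ to the even part of $F$ and to its product with $z$. Do the same with $\beta = 0$ for the odd part, which vanishes at $t_0 = 0$. With $w_j = 2\pi/(\Phi'(t_j) U(t_j)) > 0$, we obtain
\begin{equation}\label{eq:diag}
 \int \frac{|F|^2}{U} = \sum_{j=1}^\infty w_j |e_j(F)|^2 , \qquad Q_U(F) = \sum_{j=1}^\infty w_j (t_j^2 - \mu^2) |e_j(F)|^2 .
\end{equation}

The entire function $E - (-1)^j E^\#$ is even for odd $j$ and odd for even $j$. Its real zeros are simple, and they are the points $t_i$ with $i \equiv j \pmod 2$. Hence $F_j = (E - (-1)^j E^\#)/(z^2 - t_j^2)$ is entire, and $e_i(F_j) \ne 0$ if and only if $i = j$. Moreover, $\int (1 + \xi^2) |F_j|^2/U < \infty$, and both $e^{iaz} E = \Omega$ and $e^{iaz} E^\# = \Omega \cdot E^\#/E$ are in $N^+$. By (PW), $F_j \in \domain$.

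In case~(a) we have $Q_W \le Q_U$. If $\Phi(\mu) > \frac{n\pi}{2}$, then $t_n < \mu$. By~\eqref{eq:diag}, $Q_W$ is then negative definite on the span of $F_1, \ldots, F_n$. This gives $\lambda_n < \lambda$, a contradiction.

In case~(b) we have $Q_W \ge Q_U$. Choose $F \ne 0$ in the span of $\fourier \ph_1, \ldots, \fourier \ph_n$ with $e_j(F) = 0$ for $j < n$. Then $Q_W(F) \le 0$. If $\Phi(\mu) < \frac{n\pi}{2}$, then $t_n > \mu$, and~\eqref{eq:diag} gives $Q_U(F) > 0$, again a contradiction.
\end{proof}

\subsection{One-sided approximation}\label{sec:onesided}

The parameter $R$ below is the size of the region of low frequencies in which we make no attempt to approximate $W$ well. This region affects the phase only through $\log W$, which is why little is lost.

\begin{lemma}\label{lem:onesided}
For every $B \ge 1$ there is $R_0 \ge 2$ with the following property. Suppose that
\begin{equation}\label{eq:tamer}
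 R \ge R_0 , \qquad \mu \ge 4R , \qquad W_\mu(\xi) \le (R + |\xi|)^B \quad \text{for all } \xi \in \R .
\end{equation}
Then there are entire weights $U_\pm$ such that $\pm (\mu^2 - \xi^2)(U_\pm - W) \ge 0$ on $\R$ and
\[
 |\Theta \log U_\pm(\mu) - \thet_\mu| \le C \mu^{-1} R \log R .
\]
\end{lemma}

\begin{proof}
Let $\chi_R(\xi) = \chi(\xi/R)$ and
\[
 V_- = \chi_R + (1 - \chi_R) W , \qquad V_+ = (3R)^B \chi_R + (1 - \chi_R) W .
\]
These smooth functions are equal to $W$ outside $[-2R,2R]$, and on this interval $1 \le V_- \le W \le V_+ \le (3R)^B$. We have $L_\mu(\xi) \le C (R + |\xi|)^{1/2}$. By Lemma~\ref{lem:w}(b) and Cauchy's estimates, $|W^{(j)}(\xi)| \le C (R + |\xi|)^{B - j/2}$ for $|\xi| \ge R$. Consequently $V_\pm^{(j)}$ satisfies the same bound on all of $\R$. Lemma~\ref{lem:smooth} with $j \ge 2B + 12$, applied to $V_\pm$ and $V_\pm'$, gives
\[
 |T V_\pm(\xi)| + |(T V_\pm)'(\xi)| \le C (R + |\xi|)^{-6} .
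\]

Let $p$ be the convolution of $\kappa^2$ and $(1 + \xi^2)^{-2}$. It is an even entire function of exponential type at most $a$. On $\R$ it is comparable with $\jb{\xi}^{-4}$ and satisfies $|p'| \le C p$. The even functions $g_\pm = T V_\pm / p$ therefore satisfy $|g_\pm| + |g_\pm'| \le C R^{-1} \jb{\xi}^{-1}$. With $q(\xi) = 1 - \xi^2/\mu^2$, it follows that
\[
 |g_\pm(\xi) - g_\pm(\mu)| \le C_1 R^{-1} |q(\xi)| \qquad \text{for all } \xi \in \R .
\]
Indeed, for $|\xi| \le \frac{\mu}{2}$ we have $q(\xi) \ge \frac34$, and for $|\xi| > \frac{\mu}{2}$ we use the mean value theorem and $|q(\xi)| \ge \bigl| |\xi| - \mu \bigr| / \mu$. Define
\[
 U_\pm = \kappa * V_\pm + \bigl( \pm C_1 R^{-1} q - g_\pm(\mu) \bigr) p .
\]
These are even entire functions of exponential type at most $a$, and
\[
 U_\pm - V_\pm = \bigl( g_\pm - g_\pm(\mu) \pm C_1 R^{-1} q \bigr) p .
\]
Hence $\pm q (U_\pm - V_\pm) \ge 0$ and $|U_\pm - V_\pm| \le 2 C_1 R^{-1} |q| p$. The last expression is at most $\frac12$ if $R_0$ is large enough, and then $U_\pm$ are entire weights. Since $q > 0$ on $[-2R,2R]$, we also have $\pm q (V_\pm - W) \ge 0$. This proves the sign condition.

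Finally, $U_\pm(\mu) = W(\mu)$, and so
\[
 \Theta \log U_\pm(\mu) - \thet_\mu = -\frac{1}{\pi \mu} \int_0^\infty \frac{\log(U_\pm/V_\pm) + \log(V_\pm/W)}{q} \, dr .
\]
The first logarithm is bounded by $C |q| p$. The second one is bounded by $B \log(3R)$ and vanishes outside $[0,2R]$, and $q \ge \frac34$ on $[0,2R]$. The lemma follows.
\end{proof}

Lemmas~\ref{lem:compare} and~\ref{lem:onesided} together give the following estimate.

\begin{proposition}\label{prop:two}
If $\mu = \sigma_n$ satisfies~\eqref{eq:tamer}, then $|d_n| \le C \sigma_n^{-1} R \log R$. In particular, if $\mu = \sigma_n$ satisfies~\eqref{eq:tame} and $\sigma_n \ge 4 R_0$, then $|d_n| \le C/\sigma_n$.
\end{proposition}

\subsection{The Hankel operator}\label{sec:hankel}

In this section and the next one, $\psi$ is unbounded, $B$ is fixed, and $\mu$ is a sufficiently large number which satisfies~\eqref{eq:tame}. All limits are taken as $\mu \to \infty$ through such numbers, so that $\lambda \to \infty$. We write
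\[
 \Omega = \Omega_W , \qquad S = e^{2 i \theta_\mu} = \overline{\Omega}/\Omega = W/\Omega^2 , \qquad \eta = TW / W .
\]

\begin{lemma}\label{lem:eta}
For all $j, N \ge 0$ and $\xi \ne 0$ we have $|(\xi \partial_\xi)^j \eta(\xi)| \le C \lambda^{-1} \jb{\xi}^{-N}$. Furthermore, $\lambda \eta \to T \Psi$ pointwise.
\end{lemma}

\begin{proof}
By~\eqref{eq:w}, $W = 1 - \xi^2/\mu^2 + G/\lambda$, where $G = W \Psi$. Since $T$ annihilates polynomials, $\lambda \eta = TG / W$. By Lemma~\ref{lem:w}(b) and Cauchy's estimates,
\[
 |\xi^j G^{(j)}(\xi)| \le C \jb{\xi}^{B+2} \log^j \jb{\xi} \qquad (j \ge 0, \; \xi \ne 0) .
\]
Thus the derivative of order $j$ of $(1 - \chi) G$ is bounded by $C \jb{\xi}^{B + 2 - j/2}$. By Lemma~\ref{lem:smooth}, every derivative of $T((1-\chi)G)$ is bounded by $C \jb{\xi}^{-N}$ for every $N$. The same is true of $\kappa * (\chi G)$. The functions $(\xi \partial_\xi)^j (\chi G)$ are uniformly bounded and vanish outside $[-2,2]$. Altogether, $|(\xi \partial_\xi)^j TG| \le C \jb{\xi}^{-N}$. By Lemma~\ref{lem:w}(c), $|(\xi \partial_\xi)^j (1/W)| \le C \log^j \jb{\xi}$, and the first statement follows. The second one follows from $W \to 1$ by dominated convergence.
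\end{proof}

We define the tempered distribution
\begin{equation}\label{eq:h}
 h = h_\mu = \fourier^{-1} \bigl( e^{2 i \theta_\mu} \bigr) .
\end{equation}
It is real, because $\theta_\mu$ is odd.

\begin{lemma}\label{lem:h}
In $(a,\infty)$ we have $h = -\fourier^{-1}(\eta S)$. In this half-line $h$ is smooth, each derivative $h^{(j)}$ tends to zero at infinity and has $L^2$ and $L^\infty$ norms at most $C/\lambda$, and $|h^{(j)}(x)| \le C \lambda^{-1} x^{-2}$ for $j \ge 2$. Moreover, $\lambda h(2a) \to -\nu(2a)$.
\end{lemma}

\begin{proof}
The function $e^{ia\xi} (1 + \eta) S = e^{ia\xi} (\kappa * W)/\Omega^2$ is bounded, and by (PW) it is in $N^+$. Hence
\begin{equation}\label{eq:hinf}
 e^{ia\xi} (1 + \eta) S \in H^\infty ,
\end{equation}
and so $\fourier^{-1}((1 + \eta) S) = 0$ in $(a,\infty)$. This is the first statement. By Lemma~\ref{lem:eta}, the $L^1$ and $L^2$ norms of $\xi^j \eta S$ are at most $C/\lambda$. For $j \ge 2$ this function and its derivative vanish at $0$, and its second derivative has $L^1$ norm at most $C/\lambda$, by Lemmas~\ref{lem:phase}(b) and~\ref{lem:eta}. These facts give the stated properties of $h^{(j)}$.

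By Lemmas~\ref{lem:phase}(c) and~\ref{lem:eta} and by dominated convergence, $\lambda \eta S \to T\Psi$ in $L^1(\R)$. Finally, $\fourier^{-1}(T\Psi) = (\fourier \kappa - 1) \fourier^{-1} \Psi$, which is equal to $\nu$ in $(a,\infty)$ by~\eqref{eq:nu}.
\end{proof}

Consider the Hankel operator
\[
 \Gamma v(x) = \int_0^\infty h(2a + x + y) v(y) dy
\]
on $L^2((0,\infty))$. By Lemma~\ref{lem:h} and Plancherel's theorem, $\|\Gamma\| \le \|\eta\|_\infty \le C/\lambda \le \frac12$. Therefore, for $\eps = \pm 1$ the equation
\begin{equation}\label{eq:v}
 \eps v = h(2a + \cdot) + \Gamma v
\end{equation}
has a unique solution $v \in L^2((0,\infty))$. It is real, and $\|v\|_2 \le C/\lambda$. By~\eqref{eq:v}, $v$ is smooth on $[0,\infty)$, and
\[
 |\eps v^{(j)}(x) - h^{(j)}(2a + x)| \le \|v\|_2 \, \|h^{(j)}\|_{L^2((2a + x, \infty))} .
\]
It follows from Lemma~\ref{lem:h} that all derivatives of $v$ tend to zero at infinity, that $|v^{(j)}(0)| \le C/\lambda$ for $j \ge 0$, that $\|v^{(j)}\|_1 \le C/\lambda$ for $j \ge 2$, and that $v(0) = \eps h(2a) + O(\lambda^{-2})$. Put
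\[
 u(\xi) = 1 + \int_0^\infty e^{i x \xi} v(x) dx , \qquad \delta_\eps(\mu) = \Arg u(\mu) .
\]
Then $u - 1 \in H^2$. Integration by parts shows that the improper integral converges to a continuous function of $\xi \ne 0$, and that for every $N \ge 2$,
\begin{equation}\label{eq:u}
 u(\mu) = 1 + \sum_{j=0}^{N-1} (i/\mu)^{j+1} v^{(j)}(0) + O(\lambda^{-1} \mu^{-N}) .
\end{equation}
In particular,
\begin{equation}\label{eq:delta}
 \delta_\eps(\mu) = \frac{v(0)}{\mu} + O\Bigl(\frac{1}{\lambda \mu^2}\Bigr) = -\frac{\eps \nu(2a) + o(1)}{\lambda \mu} \, .
\end{equation}

\subsection{Exact equation for the eigenvalues}\label{sec:exact}

By Lemma~\ref{lem:growth}, the next result applies to all large $n$ when $\psi$ is unbounded and~\eqref{eq:poly} holds.

\begin{proposition}\label{prop:exact}
Let $\psi$ be unbounded and $B \ge 1$. If $n$ is large enough and $\mu = \sigma_n$ satisfies~\eqref{eq:tame}, then $\ph_n$ is even for odd $n$ and odd for even $n$, and
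\begin{equation}\label{eq:exact}
 a \sigma_n + \thet_{\sigma_n} + \delta_{(-1)^n}(\sigma_n) = \tfrac{n\pi}{2} .
\end{equation}
Consequently, along such $n$,
\begin{equation}\label{eq:defect}
 d_n = \frac{(-1)^n \nu(2a) + o(1)}{\sigma_n \lambda_n} \, .
\end{equation}
\end{proposition}

\begin{proof}
Let $F = \fourier \ph_n$, and choose $\eps = \pm 1$ so that $F(-\xi) = -\eps F(\xi)$. With $v$ and $u$ corresponding to this $\eps$, define
\[
 Y = e^{ia\xi} \, \overline{\Omega} \, u - \eps e^{-ia\xi} \, \Omega \, \overline{u} .
\]
Then $Y(-\xi) = \overline{Y(\xi)} = -\eps Y(\xi)$ and $|Y| \le 2 \sqrt{W} |u|$.

We first show that $Y$ is entire. We have
\[
 e^{ia\xi} Y/\Omega = e^{2ia\xi} (1 + \eta) S u - \eps + \bigl( -e^{2ia\xi} \eta S u - \eps (\overline{u} - 1) \bigr) .
\]
The first term on the right is in $N^+$ by~\eqref{eq:hinf}. The expression in brackets is in $L^2(\R)$. Its inverse Fourier transform at $x > 0$ is $h(2a + x) + \Gamma v(x) - \eps v(x)$, which is zero by~\eqref{eq:v}, so this expression is in $H^2$. Thus $e^{ia\xi} Y \in N^+$. By (PW), $Y$ extends to an entire function of exponential type at most $a$. By continuity, the formula which defines $Y$ is valid at every $\xi \ne 0$.

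Next we show that
\begin{equation}\label{eq:orth}
 \int \frac{Y \overline{F}}{W} = \int \frac{e^{ia\xi} \overline{F} u}{\Omega} - \eps \, \overline{\int \frac{e^{ia\xi} F u}{\Omega}} = 0 .
\end{equation}
Indeed, $(\xi + i) e^{ia\xi} F/\Omega$ is in $N^+ \cap L^2(\R) = H^2$, and $u/(\xi + i)$ is in $H^2$. Their product is in $H^1$, so it has integral zero. The same holds with $\overline{F}$ in place of $F$.

Since $Y$ and $F$ have the same parity, the function
\[
 G(\xi) = \frac{F(\mu) Y(\xi) - Y(\mu) F(\xi)}{\xi^2 - \mu^2}
\]
is entire, of exponential type at most $a$. The bound $|Y| \le 2 \sqrt{W} |u|$ shows that $\int (1 + \xi^2) |G|^2/W < \infty$, so $G \in \domain$. The eigenvalue equation $\int (\Psi - \lambda) G \overline{F} = 0$ and~\eqref{eq:orth} give
\[
 0 = \int (\xi^2 - \mu^2) \frac{G \overline{F}}{W} = -Y(\mu) \int \frac{|F|^2}{W} \, .
\]
Hence $Y(\mu) = 0$. Since $\overline{\Omega(\mu)} = \sqrt{W(\mu)} \, e^{i \thet_\mu}$ and $u(\mu) \ne 0$, this means that $a \mu + \thet_\mu + \delta_\eps(\mu) = \frac{m\pi}{2}$ for an integer $m$ with $(-1)^m = \eps$. By Proposition~\ref{prop:two} and~\eqref{eq:delta}, $m = n$ when $n$ is large. This proves the statement about parity and~\eqref{eq:exact}, and~\eqref{eq:defect} follows from~\eqref{eq:delta}.
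\end{proof}

\subsection{From the phase to the eigenvalues}\label{sec:end}

We return to general $\psi$. Recall that $b = \frac{1}{8a}$, and that both $\mu_n$ and $\sigma_n$ are at most $\frac{n\pi}{2a}$, by Lemmas~\ref{lem:phase}(a) and~\ref{lem:rough}. We distinguish two kinds of indices, according to the size of $\psi'(b^2 n^2)$.

\begin{lemma}\label{lem:flat}
Along the indices $n$ with $\psi'(b^2 n^2) \le n^{-5}$ we have $\lambda_n = \psi(\mu_n^2) + O(n^{-3})$ and $\psi'(\mu_n^2)/\psi(\mu_n^2) = O(n^{-5})$.
\end{lemma}

\begin{proof}
If $\mu_n \ge bn$, then $\psi'(\mu_n^2) \le n^{-5}$ by monotonicity. If $\mu_n < bn$, then $\thet_{\mu_n} > n$ by~\eqref{eq:mun}, and so $\ell_{\mu_n} \ge n/C$ by Lemma~\ref{lem:phase}(a). Since $\mu_n \ge 1$, for large $n$ we again have
\[
 \psi'(\mu_n^2) = \mu_n^{-2} \psi(\mu_n^2) e^{1 - \ell_{\mu_n}} \le \psi(1) e^{1 - n/C} \le n^{-5} .
\]
Thus $\Psi$ varies by $O(n^{-3})$ on $[\min(\mu_n, bn), \frac{n\pi}{2a}]$, and it remains to use Lemma~\ref{lem:rough}.
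\end{proof}

\begin{lemma}\label{lem:regular}
Fix $K > 0$, and consider only the indices $n$ with $\psi'(b^2 n^2) \ge n^{-K}$. There is $K' \ge 1$ such that for large $n$ the solution $\mu_n$ is unique, $\mu_n = \frac{n\pi}{2a} + O(\log n)$, $\sigma_n \ge \frac12 bn$ and $\psi'(\sigma_n^2) \ge n^{-K'}$. Along any sequence of such indices on which $d_n$ is bounded, we have $\sigma_n \sim \mu_n$, $\lambda_n \sim \psi(\mu_n^2)$, $\psi'(\sigma_n^2) \sim \psi'(\mu_n^2)$, and
\begin{equation}\label{eq:transfer}
 \lambda_n - \psi(\mu_n^2) = (\tfrac{2}{a} + o(1)) \, \mu_n \psi'(\mu_n^2) \, d_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $b^2 n^2 = (1 - s) + s (\frac{n\pi}{2a})^2$. Here $s \to (4\pi)^{-2}$ as $n \to \infty$. By convexity of $\log \psi'$,
\[
 n^{-K} \le \psi'(b^2 n^2) \le \psi'(1)^{1-s} \, \psi'((\tfrac{n\pi}{2a})^2)^s .
\]
Hence, for some $K' \ge 1$ and large $n$, we have $\psi'(\mu^2) \ge n^{-K'}$ for all $\mu \in [1, \frac{n\pi}{2a}]$. For these $\mu$ we get $\ell_\mu \le C \log n$, and so $\thet_\mu \le C \log n$. It follows that $\mu_n = \frac{n\pi}{2a} + O(\log n)$. Furthermore, $\Psi(bn) - \Psi(\frac12 bn) \ge \frac34 b^2 n^{2-K}$, so Lemma~\ref{lem:rough} gives $\sigma_n \ge \frac12 bn$ for large $n$.

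Thus $\sigma_n$ and every solution $\mu_n$ lie in $[\frac12 bn, \frac{n\pi}{2a}]$. In this interval $|\frac{d}{d\mu} \thet_\mu| \le C n^{-1} \log^2 n$, by Lemma~\ref{lem:phase}(a). Therefore $\mu_n$ is unique, and
\[
 d_n = (a + o(1)) (\sigma_n - \mu_n) .
\]
In the same interval the logarithmic derivatives of $\mu$, $\psi(\mu^2)$ and $\psi'(\mu^2) = k(\mu^2,\mu^2)$ are $O(n^{-1} \log n)$; for the last function we use Lemma~\ref{lem:w}(c). If $d_n$ is bounded, then these three functions change by a factor $1 + o(1)$ between $\mu_n$ and $\sigma_n$. Formula~\eqref{eq:transfer} now follows from the mean value theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It suffices to show that every sequence of indices has a subsequence along which~\eqref{eq:main} holds. By Lemma~\ref{lem:flat}, we may assume that $\psi'(b^2 n^2) \ge n^{-5}$, so that Lemma~\ref{lem:regular} applies. We may also assume that $\omega_{\sigma_n} = \sigma_n^2 \psi'(\sigma_n^2)$ either tends to zero or is bounded below by a positive constant.

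Suppose first that $\omega_{\sigma_n} \to 0$, and let $R = \omega_{\sigma_n}^{-1/(2K')}$. Then $R \to \infty$, and $R \le \sqrt{n}$ because $\omega_{\sigma_n} \ge n^{-K'}$. By Lemma~\ref{lem:growth}, for large $n$ the number $\mu = \sigma_n$ satisfies~\eqref{eq:tamer} with $B = 7 + 4K'$. Proposition~\ref{prop:two} gives $d_n = O(n^{-1} R \log R) = o(1)$. Since $\omega_{\sigma_n} \le R^{-2}$, formula~\eqref{eq:transfer} yields
\[
 \lambda_n - \psi(\mu_n^2) = O(n^{-2} \omega_{\sigma_n} R \log R) = o(n^{-2}) .
\]
Also $\psi'(\mu_n^2)/\psi(\mu_n^2) = O(n^{-2} \omega_{\sigma_n}) = o(n^{-2})$, and~\eqref{eq:main} follows.

Suppose now that $\omega_{\sigma_n}$ is bounded below. Then $\psi$ is unbounded, because $z \psi'(z) \le 2 (\psi(z) - \psi(\frac{z}{2}))$. By Lemma~\ref{lem:growth}, $\mu = \sigma_n$ satisfies~\eqref{eq:tame} with a fixed $B$. Combining~\eqref{eq:defect} with Lemma~\ref{lem:regular}, we obtain~\eqref{eq:relative} along our sequence. Since $\psi'(\mu_n^2)/\psi(\mu_n^2) \le \mu_n^{-2} = O(n^{-2})$, this implies~\eqref{eq:main}.

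By Lemmas~\ref{lem:flat} and~\ref{lem:regular}, the bound $\psi'(\mu_n^2)/\psi(\mu_n^2) = O(n^{-2})$ holds along all indices. This gives the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relative}]
Under~\eqref{eq:poly}, Lemma~\ref{lem:regular}, with a suitable $K$, applies to all large $n$. By Lemma~\ref{lem:growth}, $\mu = \sigma_n$ satisfies~\eqref{eq:tame} with a fixed $B$. Thus $d_n = O(\frac1n)$ by Proposition~\ref{prop:two}. In particular $\sigma_n \ne \sigma_{n+1}$ for large $n$, so large eigenvalues are simple. By~\eqref{eq:transfer}, $\lambda_n - \psi(\mu_n^2) = O(\psi'(\mu_n^2))$, which is the assertion for bounded $\psi$. For unbounded $\psi$, formula~\eqref{eq:relative} follows from~\eqref{eq:defect} and Lemma~\ref{lem:regular}.
\end{proof}

\subsection{The fractional Laplace operator}\label{sec:frac}

Let $\psi(z) = z^{\alpha/2}$ with $0 < \alpha < 2$. Then $\thet_\mu = \frac{(2-\alpha)\pi}{8}$ by~\cite[Example~6.1]{k11}. Since $W_\mu(\xi) = W_1(\xi/\mu)$, we have $h_\mu(x) = \mu h_1(\mu x)$.

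We say that a function $f(\mu)$, with values in a Banach space, is \emph{expandable} if there are polynomials $P_\beta$, with coefficients in that space, such that for every $N$,
\[
 f(\mu) = \sum_{\beta \in \Lambda_\alpha, \, \beta \le N} \mu^{-\beta} P_\beta(\log \mu) + O(\mu^{-N}) \qquad \text{as } \mu \to \infty .
\]
We require that $P_0$ is constant, and that all $P_\beta$ are constant if $\alpha$ is irrational. The set $\Lambda_\alpha$ is discrete and closed under addition. Hence expandability is preserved by bounded multilinear maps and, for scalar $f$, by composition with functions analytic near $P_0$.

Let $X$ be the Banach space of continuous functions $g$ on $[2a,\infty)$ with finite norm $\sup x^{1+\alpha} |g(x)|$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:frac}
For $x > 0$,
\begin{equation}\label{eq:hfrac}
 h_1(x) = -\frac{1}{\pi} \int_0^\infty \frac{(1 + s^2) s^\alpha \sin \frac{\pi\alpha}{2}}{1 - 2 s^\alpha \cos \frac{\pi\alpha}{2} + s^{2\alpha}} \, e^{-2 J(s) - x s} \, ds ,
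\end{equation}
where $J(s) = \frac1\pi \int_0^\infty \frac{s}{r^2 + s^2} \log \frac{1 - r^2}{1 - r^\alpha} \, dr$. For every $j \ge 0$, the function $\mu \mapsto \mu^\alpha h_\mu^{(j)} \in X$ is expandable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:frac}]
Fix $\eps = \pm 1$ and write $g = h_\mu(2a + \cdot)$. Solving~\eqref{eq:v} by the Neumann series, we get
\begin{equation}\label{eq:neumann}
 v^{(j)}(0) = \eps g^{(j)}(0) + \sum_{m=0}^\infty \eps^m \int_0^\infty g^{(j)}(y) \, \Gamma^m g(y) \, dy .
\end{equation}
The norm of $\Gamma$ is at most the $L^1$ norm of $g$. Hence the term with index $m$ is a bounded $(m+2)$-linear form on $X$, evaluated at $h_\mu^{(j)}, h_\mu, \ldots, h_\mu$. By Lemma~\ref{lem:frac}, it is the product of $\mu^{-(m+2)\alpha}$ and an expandable function. The sum of the terms with $m \ge m_0$ is $O(\mu^{-(m_0+2)\alpha})$. Therefore $\mu^\alpha v^{(j)}(0)$ is expandable. By~\eqref{eq:u}, so is $\mu^{1+\alpha}(u(\mu) - 1)$, and hence also $f(\mu) = -a^{-1} \mu^{1+\alpha} \delta_\eps(\mu)$.

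Consider large $n$ with $(-1)^n = \eps$, and write $\sigma_n = \mu_n (1 + \mu_n^{-2-\alpha} y_n)$. Since $\thet_\mu$ is constant, equation~\eqref{eq:exact} reads $\sigma_n - \mu_n = \sigma_n^{-1-\alpha} f(\sigma_n)$. Thus $y_n$ is bounded, and
\[
 y_n = (1 + \mu_n^{-2-\alpha} y_n)^{-1-\alpha} f \bigl( \mu_n (1 + \mu_n^{-2-\alpha} y_n) \bigr) .
\]
Replace $f$ by a sufficiently long partial sum of its expansion. If $y_n$ has an expansion in terms of $\mu_n$ with error $O(\mu_n^{-N})$, then substituting it on the right gives an expansion with error $O(\mu_n^{-N-2})$. By induction, starting with $N = 0$, the sequence $y_n$ is an expandable function of $\mu_n$. The theorem follows, because $\lambda_n = \mu_n^\alpha (1 + \mu_n^{-2-\alpha} y_n)^\alpha$.
\end{proof}

\begin{example}\label{ex:cauchy}
Let $\alpha = a = 1$. Then $J(s) = \frac1\pi \int_0^\infty (1 + t^2)^{-1} \log(1 + s t) \, dt$. Hence $J'(s) = (\frac{\pi}{2} s - \log s)/(\pi (1 + s^2))$, and $J(s) = \frac{s}{\pi} (1 - \log s) + O(s^2)$ as $s \to 0^+$. By~\eqref{eq:hfrac}, as $x \to \infty$,
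\[
 h_1(x) = -\frac1\pi \int_0^\infty s e^{-2J(s) - xs} ds = -\frac{1}{\pi x^2} + \frac{4 (\log x + \gamma - \frac12)}{\pi^2 x^3} + O\Bigl(\frac{\log^2 x}{x^4}\Bigr) .
\]
By~\eqref{eq:neumann}, $v(0) = \eps h_\mu(2) + \int_2^\infty h_\mu(x)^2 dx + O(\mu^{-3})$, that is,
\[
 v(0) = -\frac{\eps}{4\pi\mu} + \eps \, \frac{\log(2\mu) + \gamma - \frac12}{2\pi^2\mu^2} + \frac{1}{24\pi^2\mu^2} + O\Bigl(\frac{\log^2 \mu}{\mu^3}\Bigr) .
\]
The term with $j = 1$ in~\eqref{eq:u} is real, so $\delta_\eps(\mu) = v(0)/\mu + O(\mu^{-4})$. Now~\eqref{eq:exact} gives~\eqref{eq:cauchy}.
\end{example}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Let $\mu = 1$. On $(0,\infty)$ we have $S = W_1/\Omega^2$, where $W_1(z) = (1 - z^2)/(1 - z^\alpha)$ is holomorphic in the first quadrant, and continuous and polynomially bounded in its closure. Since $W_1 \ge 1$ on $\R$, we have $|\Omega| \ge 1$ in the upper half-plane, and by~\eqref{eq:outer}, $\Omega(is) = e^{J(s)}$. For a real $\phi \in C_c^\infty((0,\infty))$, the function $\tilde\phi(z) = \int \phi(x) e^{ixz} dx$ decays faster than any power in the closed upper half-plane. Using $S(-\xi) = \overline{S(\xi)}$ and rotating the contour, we find that
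\[
 \int h_1 \phi = \frac1\pi \real \int_0^\infty S(\xi) \tilde\phi(\xi) d\xi = -\frac1\pi \int_0^\infty \imag (W_1(is)) e^{-2J(s)} \tilde\phi(is) ds .
\]
This is~\eqref{eq:hfrac}.

We now expand $J(s)$ as $s \to 0^+$. The integral over $r > \frac12$ is analytic near $s = 0$ and vanishes at $0$. For $r \le \frac12$ and any integer $N \ge 1$, the function $\log W_1(r)$ is a finite linear combination of the powers $r^{j\alpha}$ and $r^{2j}$ ($j \ge 1$), plus a remainder $O(r^{2N})$. We have
\[
 \frac{s}{r^2 + s^2} = \sum_{i=0}^{N-2} (-1)^i s^{2i+1} r^{-2i-2} + O(s^{2N-1} r^{-2N}) ,
\]
so the remainder contributes an odd polynomial plus $O(s^{2N-1})$. A power $r^\beta$ contributes $I_\beta(s)/\pi$, where
\[
 I_\beta(s) = \int_0^{1/2} \frac{s r^\beta}{r^2 + s^2} \, dr .
\]
If $|\beta| < 1$, then $I_\beta(s)$ differs from $\frac{\pi}{2} s^\beta / \cos \frac{\pi\beta}{2}$ by an odd function analytic near $0$, namely the integral over $r > \frac12$. Next, $I_1(s) = \frac{s}{2} \log(\frac14 + s^2) - s \log s$. Finally, $I_{\beta+2}(s) + s^2 I_\beta(s)$ is a constant multiple of $s$. Thus, up to an odd analytic function, $I_\beta(s)$ is a multiple of $s^\beta \log s$ if $\beta$ is an odd integer, and a multiple of $s^\beta$ otherwise. For irrational $\alpha$ only the latter case occurs. We conclude that $J(1/t)$ is an expandable function of $t$, with limit zero.

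Write~\eqref{eq:hfrac} as $h_1(x) = \int_0^\infty s^\alpha \rho(s) e^{-xs} ds$. Then $\rho(1/t)$ is expandable, and $\rho$ is polynomially bounded because $J \ge 0$. Termwise integration (Watson's lemma) gives, for all $j \ge 0$ and $N > 0$,
\[
 h_1^{(j)}(y) = y^{-1-\alpha-j} \Bigl( \sum_{\beta \in \Lambda_\alpha, \, \beta \le N} y^{-\beta} P_{j,\beta}(\log y) + O(y^{-N}) \Bigr) , \qquad y \ge 1 .
\]
Here $P_{j,\beta}$ are polynomials, constant if $\beta = 0$ or $\alpha$ is irrational. Substituting $y = \mu x$, we obtain for large $\mu$, uniformly in $x \ge 2a$,
\[
 \mu^\alpha h_\mu^{(j)}(x) = \sum_{\beta \in \Lambda_\alpha, \, \beta \le N} \mu^{-\beta} x^{-1-\alpha-j-\beta} P_{j,\beta}(\log \mu + \log x) + O(\mu^{-N} x^{-1-\alpha}) .
\]
The coefficient of each $\mu^{-\beta} \log^l \mu$ belongs to $X$, and the proof is complete.
\end{proof}

\end{document}
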